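# Controlled Bott periodicity and a cyclic Mayer–Vietoris sequence with absolute propagation bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Bott periodicity for the quantitative K-theory of filtered Banach algebras, which Chung left open. It holds with no increase of propagation. We then strengthen Chung's controlled Mayer–Vietoris theorem to a cyclic six-term sequence. In this sequence propagation grows only by an absolute factor, and norms and errors grow only by polynomial factors.

## 1. Introduction

Quantitative K-theory attaches to a filtered Banach algebra groups $K_i^{\varepsilon,r,N}$. They are built from $\varepsilon$-idempotents and $\varepsilon$-invertibles of propagation $r$ and norm at most $N$. Exact sequences hold up to a *control pair*: one passes from $(\varepsilon,r,N)$ to $(\lambda_N\varepsilon,h_{\varepsilon,N}r,\lambda_N)$.

**Previous results.** Let $A$ be a filtered algebra of operators on a subquotient of an $L_p$ space (an $SQ_p$ algebra). Let $(B_1,B_2)$ be a Mayer–Vietoris pair of scale $s$ and coercivity $c$, and put $D=B_1\cap B_2$. Chung [C1, Theorem 5.14] proved controlled exactness of

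$$K_1(D)\to K_1(B_1)\oplus K_1(B_2)\to K_1(A)\to K_0(D)\to K_0(B_1)\oplus K_0(B_2)\to K_0(A)$$

for $r\le s/h_{\varepsilon,N}$. In his proof the propagation factor depends on both $\varepsilon$ and $N$, and $\lambda_N$ is at least exponential in $N$ [C1, Proposition 2.28]. The sequence is not cyclic. Controlled Bott periodicity is left open at the end of [C1, §4], and its absence is noted again in [C2]. We know of no later result that supplies it.

For C\*-algebras, Oyono-Oyono and Yu proved controlled Bott periodicity using KK-theory [OY1], and a cyclic Mayer–Vietoris sequence [OY2, Theorem 3.10]. Their propagation factors are functions of $\varepsilon$. Further C\*-algebraic versions appear in [GWY, O, W2, WXY].

**New results.** We work in a class of Banach algebras containing all filtered $SQ_p$ algebras.

1. Controlled Bott periodicity holds with propagation factor **exactly 1** and polynomial $\lambda_N$ (Theorem A).
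2. The Mayer–Vietoris sequence is **cyclic**. Its propagation factor is an **absolute constant**, independent of $\varepsilon$, $N$, $c$ and the algebras, and $\lambda_N$ is **polynomial** in $cN$. The same holds for extensions (Theorem B).
3. In Theorem B, neither the propagation loss nor the dependence of $\lambda_N$ on $c$ can be removed (Section 6).

To our knowledge these bounds are new even for C\*-algebras. They refer to Chung's groups; passing to the quasi-projection groups of [OY1] costs a further control pair [C1, §6]. We do not compute the absolute constants.

**Sources of the ideas.** Theorem A uses Atiyah's rotation trick [At] and Loring's projection [Lo], which Willett [W1] combined to prove ordinary Bott periodicity for C\*-algebras. We keep propagation fixed by using only formulas that are affine in the non-scalar part of a cycle. We obtain Banach norm bounds by letting the Fourier variables occur only in fixed smooth scalar functions.

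For Theorem B we pass to rings of moderate families modulo negligible ones, in the style of Colombeau [Co]. In these rings, the device of summing a homotopy over a fine subdivision, taken from [OY1, C1], makes homotopy an algebraic relation. Exactness then follows by patching as in [Mi], with the boundary formula of [OY2, C1].

## 2. Definitions and statements

### Filtered algebras

For a complex Banach algebra $A$ let $A^+=A\oplus\mathbb C1$, where a new unit is adjoined even if $A$ has one. The scalar part of $x\in M_n(A^+)$ is written $\pi x$ or $x^0$.

A *filtered algebra* is a Banach algebra $A$ with increasing closed subspaces $(A_r)_{r>0}$ satisfying $A_rA_{r'}\subset A_{r+r'}$, together with Banach algebra norms on all $M_n(A^+)$, extending the norm of $A$, such that

$$\|x\oplus y\|=\max(\|x\|,\|y\|),\qquad \|\Pi\|=1\ \text{ for permutation matrices }\Pi,\qquad \|\pi x\|\le\|x\|.\tag{1}$$

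A matrix has *propagation* $r$ if its entries lie in $A_r^+=A_r+\mathbb C1$.

The filtered $SQ_p$ algebras of [C1] are examples, with the norms used there. So is any Banach algebra with such subspaces $A_r$, using $\|a+z1\|=\|a\|+|z|$ and $\|x\|=\max_j\sum_i\|x_{ij}\|$. We give $SA=C_0((0,1),A)$ and $CA=C_0((0,1],A)$ the pointwise filtrations and supremum norms.

A *morphism* $j:B\to A$ is a homomorphism with $j(B_r)\subset A_r$ whose unital extension is contractive on each $M_n(B^+)$ and isometric on $M_n(\mathbb C)$.

### The groups

Let $\kappa=(\varepsilon,r,N)$ with $\varepsilon,r>0$ and $N\ge1$. Order such triples componentwise.

* An *even $\kappa$-cycle* is an $e\in M_n(A_r^+)$ with $\|e\|,\|1-e\|\le N$, whose *defect* $e^2-e$ has norm less than $\varepsilon$.
* An *odd $\kappa$-cycle* is a pair $(u,v)$ in $M_n(A_r^+)$ with $\|u\|,\|v\|\le N$, whose *defects* $uv-1$ and $vu-1$ have norm less than $\varepsilon$.

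Even cycles are equivalent if, after adding blocks $0$, they are joined by a path of $(4\varepsilon,r,4N)$-cycles. Odd cycles are equivalent if, after adding blocks $(1,1)$, they are joined by a path of $(4\varepsilon,2r,4N)$-cycles.

For a matrix $\sigma$ put

$$\sigma_\theta=\tfrac12(1+\sigma)+\tfrac12e^{i\theta}(1-\sigma).\tag{2}$$

If $\sigma^2=1$, this joins $1$ to $\sigma$ and has inverse $\sigma_{-\theta}$. If $\sigma$ is also a permutation, then $\|\sigma_\theta\|\le\sqrt2$. Every permutation is a product of two involutions, so conjugation by permutations preserves equivalence classes. We therefore reorder blocks and tensor factors freely.

Block sum makes the classes a commutative monoid. The odd monoid is a group, since

$$\left(\begin{pmatrix}u\cos\theta&-\sin\theta\\ \sin\theta&v\cos\theta\end{pmatrix},\begin{pmatrix}v\cos\theta&\sin\theta\\ -\sin\theta&u\cos\theta\end{pmatrix}\right)$$

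joins $(u,v)\oplus(v,u)$ to a scalar rotation. Let $G_i^\kappa(A)$ be the Grothendieck group of the monoid of parity $i$, and put

$$K_i^\kappa(A)=\ker\big(\pi_*:G_i^\kappa(A)\to G_i^\kappa(A)\big),\qquad \langle x\rangle=[x]-[x^0].$$

Every element of $K_i^\kappa(A)$ has the form $\langle x\rangle-\langle x'\rangle$. For $\kappa\le\kappa'$ there are *relaxation maps* $K_i^\kappa\to K_i^{\kappa'}$.

For $SQ_p$ algebras and $\varepsilon<1/20$ these are Chung's groups [C1, Proposition 3.7]. Recording $v$ changes nothing, because the admissible $v$ for a given $u$ form a convex set. We allow all $\varepsilon>0$ for convenience.

### The results

Put $\kappa\{m\}=((2N)^m\varepsilon,\ r,\ (2N)^m)$.

**Theorem A.** *There is an absolute integer $m$ with the following property. For every filtered algebra $A$ and $i=0,1$ there are homomorphisms*

$$\beta:K_i^\kappa(A)\to K_i^{\kappa\{m\}}(S^2A),\qquad \alpha:K_i^\kappa(S^2A)\to K_i^{\kappa\{m\}}(A),$$

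*defined for all $\kappa$ and commuting with relaxation, such that $\alpha\beta$ and $\beta\alpha$ are relaxation maps. The map $\beta$ is the product with the Bott element and is natural in $A$.*

For morphisms $j_1:B_1\to A$ and $j_2:B_2\to A$, let

$$D=\{(b_1,b_2):j_1b_1=j_2b_2\},$$

with the componentwise filtration and maximum norms. Let $c\ge1$ and $0<s\le\infty$. We call these data an *$(s,c)$-square* if one of the following holds.

**(I)** The number $s$ is finite, and the $B_i$ are closed subalgebras of $A$ with the induced norms and filtrations. There are closed subspaces $\Delta_i\subset A$ with $A_s^+\Delta_iA_s^+\subset B_i$. For all $n$ and $r\le s$, each $x\in M_n(A_r)$ is a sum $x_1+x_2$ with $x_i\in M_n(\Delta_i\cap A_r)$ and $\|x_i\|\le c\|x\|$. Here $D=B_1\cap B_2$.

**(II)** For all $n$ and all finite $r\le s$, each $x\in M_n(A_r)$ equals $j_1x_1$ for some $x_1\in M_n((B_1)_r)$ with $\|x_1\|\le c\|x\|$.

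Every $(s,c)$-controlled Mayer–Vietoris pair of [C1] satisfies (I). We omit the intersection approximation hypothesis imposed there, which the proof of Lemma 6 shows to be redundant. Every $C$-completely filtered extension of [C1] satisfies (II), with $B_2=0$, $s=\infty$ and $c=2C$. In that case $D$ is the ideal.

Put $\kappa[m]=((2cN)^m\varepsilon,\ mr,\ (2cN)^m)$.

**Theorem B.** *There are absolute integers $h,H$ with the following property. For every $(s,c)$-square there are homomorphisms*

$$\partial:K_i^\kappa(A)\to K_{1-i}^{\kappa[h]}(D)\qquad(i=0,1,\quad hr\le s),$$

*commuting with relaxation, such that*

$$\begin{array}{ccccc}
K_1(D)&\longrightarrow&K_1(B_1)\oplus K_1(B_2)&\xrightarrow{\ j_{1*}-j_{2*}\ }&K_1(A)\\
{\scriptstyle\partial}\uparrow&&&&\downarrow{\scriptstyle\partial}\\
K_0(A)&\xleftarrow{\ j_{1*}-j_{2*}\ }&K_0(B_1)\oplus K_0(B_2)&\longleftarrow&K_0(D)
\end{array}$$

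*is controlled exact at all six places. That is:*

1. *Consecutive maps compose to zero.*
2. *If $hHr\le s$ and an element $x$ with parameters $\kappa$ is killed by the outgoing map, then the incoming map sends some element with parameters $\kappa[H]$ to the relaxation of $x$.*

In the language of [C1], the control pair for exactness is $((2cN)^H,H)$. We will use the inequalities

$$\kappa[m][m']\le\kappa[3mm'],\qquad \kappa\{m\}\{m'\}\le\kappa\{3mm'\}.$$

## 3. Proof of Theorem A

### 3.1 Conventions

Fix $\kappa$. In this section we use the following terms, each with an absolute exponent $m$ that may change from line to line.

* *Bounded* means of norm at most $(2N)^m$, and *small* means of norm at most $(2N)^m\varepsilon$.
* *Cycle* means $\kappa\{m\}$-cycle.
* The sign $\doteq$ means equality in $K_i^{\kappa\{m\}}$.

Two cycles with small difference are joined by a straight segment of cycles.

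For a scalar matrix $M$, let $|M|$ be the infimum of $\sum_j\|D_j\|$ over all expressions $M=\sum_jD_j\Pi_j$, with $D_j$ diagonal and $\Pi_j$ a permutation. This is an algebra norm, and

$$|M\otimes M'|\le|M||M'|,\qquad \|x\otimes M\|\le\|x\|\,|M|.$$

The second inequality follows from (1).

Our formulas in a cycle $x$ will be fixed finite sums $\sum\phi\otimes\psi$. Here $\phi$ is a word in the components of $x$ and $x^0$, and $\psi$ is a tensor product of a constant matrix and words in certain exact scalar idempotents. In homotopies we also allow trigonometric polynomials as coefficients.

Suppose such a formula has zero defect *formally*, meaning when the components of $x,x^0$ are free variables subject only to the vanishing of their defects. Its actual defect is then a fixed finite sum

$$\sum\phi'\otimes\psi',\quad\text{where each }\phi'\text{ has a defect of }x\text{ or }x^0\text{ as a factor}.\tag{3}$$

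So the defect is small if the scalar idempotents have $|\cdot|$-norm at most an absolute constant.

### 3.2 A product that preserves propagation

Let $P,Q$ be scalar idempotents of equal size, with $|P|,|Q|$ at most an absolute constant. Put

$$W(g)=\begin{pmatrix}g&1-g\\1-g&g\end{pmatrix}.$$

If $g^2=g$, then

$$W(g)^2=1,\qquad W(g)\,(g\oplus(1-g))\,W(g)=1\oplus0.\tag{4}$$

For an even cycle $e$, put $g=e^0\otimes P+(1-e^0)\otimes Q$ and define

$$e\times(P,Q)=(1\oplus0)+W(g)\Big(\big((e-e^0)\otimes(P-Q)\big)\oplus0\Big)W(g).$$

For an odd cycle $(u,v)$, put $\tilde u=(u-u^0)v^0$ and $\tilde v=u^0(v-v^0)$. Define $(u,v)\times(P,Q)=(U_{P,Q},U_{Q,P})$, where

$$U_{P,Q}=1+\tilde u\otimes P(1-Q)+\tilde v\otimes(1-P)Q.$$

Write $o$ for the scalar cycle $1\oplus0$ or $(1,1)$ of the appropriate size.

**Lemma 1.** *The product $x\times(P,Q)$ is a cycle with scalar part $o$. It equals $o$ if $x$ is scalar or $P=Q$. Up to permutation it respects block sums, both in $x$ and in $(P,Q)$. Finally, $\langle x\times(1,0)\rangle\doteq\langle x\rangle$.*

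*Proof.* In both formulas $x-x^0$ is multiplied only by scalar matrices, so propagation is preserved.

Formally, by (4), the even product equals $W(g)(f\oplus(1-g))W(g)$, where $f=e\otimes P+(1-e)\otimes Q$. This is an idempotent. In the odd case $1+\tilde u$ and $1+\tilde v$ are formally inverse to each other, and hence formally

$$U_{P,Q}=(1+\tilde u\otimes P)(1+\tilde v\otimes Q),$$

with inverse $U_{Q,P}$. By (3), the products are cycles. The remaining assertions, except the last, are visible from the formulas.

The cycle $e\times(1,0)$ has small difference from $W(e\oplus(1-e^0))W$, where $W=W(e^0)$. Using (2), the path $W_\theta(e\oplus(1-e^0))W_{-\theta}$ joins this to $e\oplus(1-e^0)$.

The cycle $(u,v)\times(1,0)$ has small difference from $(uv^0,u^0v)$. Let $R_\theta$ be the block rotation through $\theta$. The path

$$\big((u\oplus1)R_\theta(v^0\oplus1)R_\theta^{-1},\ R_\theta(u^0\oplus1)R_\theta^{-1}(v\oplus1)\big)$$

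joins $(uv^0,u^0v)\oplus(1,1)$ to $(u,v)\oplus(v^0,u^0)$.

Both paths have propagation $r$ and consist of cycles by (3). Scalar summands do not affect $\langle\cdot\rangle$. ∎

### 3.3 The Bott map

Let $\mathbb T=\mathbb R/\mathbb Z$. For $|\zeta|=1$ put

$$q(\theta,\zeta)=\begin{pmatrix}\cos^2\theta&\zeta\cos\theta\sin\theta\\ \bar\zeta\cos\theta\sin\theta&\sin^2\theta\end{pmatrix}.$$

Fix a smooth $\vartheta:[0,1]\to[0,\pi/2]$ that is $0$ near the endpoints, is $\pi/2$ near $1/2$, and is monotone on each half. Loring's projection on $\mathbb T^2$ is

$$\ell(t,\xi)=\begin{cases}q(\vartheta(t),e^{2\pi i\xi}),&0\le t\le\frac12,\\ q(\vartheta(t),1),&\frac12\le t\le1.\end{cases}$$

As a map to the sphere $\mathbb{CP}^1$ of rank one projections it has degree $\pm1$, since a generic point has one preimage.

Fix a smooth $b:\mathbb R^2\to\mathbb{CP}^1$ equal to $b^0=\operatorname{diag}(1,0)$ outside the disc of radius $1/4$. Regard it also as a map on $\mathbb T^2$, using the square $[-\frac12,\frac12]^2$, and choose it to have the same degree as $\ell$. Then $[b]-[b^0]$ is a Bott generator. Put $\mathbf b(w)=(b(w),b^0)$.

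Identify $S^2A$ with $C_0((-\frac12,\frac12)^2,A)$. By Lemma 1, the function $w\mapsto x\times\mathbf b(w)$ is a cycle over $S^2A$. This construction respects homotopies, block sums and scalar cycles. Hence

$$\beta\langle x\rangle=\langle x\times\mathbf b\rangle$$

defines a natural homomorphism commuting with relaxation.

### 3.4 Quantization

Let $Z$ be a compact metric space and $d\in\{1,2\}$. Consider continuous matrix-valued functions on $Z\times\mathbb T^d\times\mathbb T^d$ of the form

$$f(z,t,\xi)=\sum_{\nu\in\mathbb Z^d}f_\nu(z,t)e^{2\pi i\nu\cdot\xi},\qquad \|f\|_*:=\sum_\nu\|f_\nu\|_\infty<\infty.$$

Let $V^\nu$ be the permutation matrix of translation by $\nu$ on $(\mathbb Z/k)^d$. Define

$$\operatorname{Op}_kf(z)=\sum_\nu\operatorname{diag}\big(f_\nu(z,j/k)\big)_{j\in(\mathbb Z/k)^d}\,(1\otimes V^\nu).$$

This is continuous in $z$. The map $\operatorname{Op}_k$ is linear and unital, commutes with $\pi$ and with multiplication by constant matrices, and preserves propagation.

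**Lemma 2.** *We have $\|\operatorname{Op}_kf\|\le\|f\|_*$. Moreover, as $k\to\infty$,*

$$\|\operatorname{Op}_kf\,\operatorname{Op}_kf'-\operatorname{Op}_k(ff')\|\to0$$

*uniformly on $Z$. For complex-valued functions the same holds in the norm $|\cdot|$.*

*Proof.* The first bound follows from (1). Moving $V^\nu$ past a diagonal matrix translates its argument by $\nu/k$. So the second norm is at most

$$\sum_{\nu,\mu}\|f_\nu\|_\infty\,\sup_{z,t}\|f'_\mu(z,t-\nu/k)-f'_\mu(z,t)\|,$$

which tends to zero by dominated convergence. Both estimates apply equally to $|\cdot|$. ∎

For scalar $2\times2$ functions we apply the last assertion entrywise.

**Lemma 3.** *Take $d=1$ and put $Q_k=b^0\otimes1_k$. For large even $k$ there are idempotents $P_k$ with $|P_k-\operatorname{Op}_kb|\to0$. Each $P_k$ is joined to $Q_k+E_k$ by a path of idempotents whose $|\cdot|$-norms are at most an absolute constant. Here $E_k$ is a diagonal rank one projection orthogonal to $Q_k$.*

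*Proof.* Write $e_j,f_j$ $(j\in\mathbb Z/k)$ for the standard basis of $\mathbb C^2\otimes\mathbb C^k$, so that $Q_k$ projects onto the span of the $e_j$. Define a projection $L_k$ as follows:

* on the span of $e_j,f_{j-1}$, for $1\le j\le k/2$, it is $q(\vartheta(j/k),1)$;
* on the span of $e_j,f_j$, for $k/2<j<k$, it is $q(\vartheta(j/k),1)$;
* on the two remaining vectors $e_0,f_{k/2}$, it is the identity.

Comparing entries gives $|L_k-\operatorname{Op}_k\ell|=O(1/k)$. Shrinking all the angles to zero joins $L_k$ to $Q_k+E_k$, where $E_k$ projects onto $f_{k/2}$. This path has $|\cdot|$-norm at most $2$.

By Hopf's degree theorem there is a smooth homotopy of projections $b_\tau$ from $b$ to $\ell$ on $\mathbb T^2$. Fix one. Follow $\operatorname{Op}_kb_\tau$ by the segment from $\operatorname{Op}_k\ell$ to $L_k$. By Lemma 2, this path has $|\cdot|$-norm at most an absolute constant, and its defect tends to zero uniformly. For large $k$, apply to it the map

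$$\chi(M)=\tfrac12+(M-\tfrac12)\big(1+4(M^2-M)\big)^{-1/2},$$

defined by the binomial series. This map is continuous, takes idempotent values and fixes idempotents. Also $|\chi(M)-M|\to0$ uniformly along the path. Take $P_k=\chi(\operatorname{Op}_kb)$. ∎

Now take $d=2$. Call a cycle-valued function $F(z,t,\xi)$ *good* if its $\xi$-derivatives of order at most $4$ are jointly continuous and bounded, and the corresponding derivatives of its defects are small. Integration by parts gives

$$\|f\|_*\le\|(1-\partial_{\xi_1}^2-\partial_{\xi_2}^2)^2f\|_\infty\sum_{\nu\in\mathbb Z^2}(1+4\pi^2|\nu|^2)^{-2}.$$

So, by Lemma 2, if $F$ is good then $\operatorname{Op}_kF$ is a continuous family of cycles for all large $k$. The required $k$ depends on $F$ and $\varepsilon$, but the parameters of the cycles do not depend on $k$.

All functions quantized below arise as follows. Start with a continuous family of cycles **independent of $\xi$**. Take one or two products with $\mathbf b$, composed with linear maps of norm at most one. Such a function is good, provided it descends to the torus smoothly in $\xi$. Indeed, in its formula and in (3), the $\xi$-derivatives fall only on the scalar factors.

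**Lemma 4.** *For a cycle $x$ over any filtered algebra, put*

$$\Gamma_x(t,\xi)=\big(x\times\mathbf b(t_1,\xi_1)\big)\times\mathbf b(t_2,\xi_2).$$

*Then $\langle\operatorname{Op}_k\Gamma_x\rangle\doteq\langle x\rangle$ for all large even $k$.*

*Proof.* The function $\Gamma_x$ is a fixed finite sum of terms $\phi\otimes C\otimes\psi_1(t_1,\xi_1)\otimes\psi_2(t_2,\xi_2)$, where $C$ is constant and the $\psi_j$ are words in $b,b^0$. Such a term quantizes to $\phi\otimes C\otimes\operatorname{Op}_k\psi_1\otimes\operatorname{Op}_k\psi_2$. By Lemmas 2 and 3,

$$\big\|\operatorname{Op}_k\Gamma_x-(x\times(P_k,Q_k))\times(P_k,Q_k)\big\|\to0.$$

The pair $(Q_k+E_k,Q_k)$ is a block sum of copies of $(1,1)$ and $(0,0)$ and a single $(1,0)$. So for every cycle $x'$, Lemmas 3 and 1 give

$$\langle x'\times(P_k,Q_k)\rangle\doteq\langle x'\times(Q_k+E_k,Q_k)\rangle\doteq\langle x'\times(1,0)\rangle\doteq\langle x'\rangle.$$

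Apply this twice. ∎

### 3.5 The rotation argument

Write $\xi'=(\xi_2,\xi_1)$. For a cycle $y$ over $S^2A$, put

$$\alpha_ky=\operatorname{Op}_k\big(y(t)\times\mathbf b(\xi')\big).$$

For large $k$ this is a cycle over $A$. The construction respects block sums and scalar cycles. It carries any given homotopy to a homotopy once $k$ is large. This includes odd homotopies of propagation $2r$, whose propagation it also preserves.

**Injectivity.** Let $x$ be a cycle over $A$. The function

$$F(w,w')=(x\times\mathbf b(w))\times\mathbf b(w')$$

on $\mathbb R^4$ equals $o$ outside the ball of radius $\sqrt2/4<1/2$. Its composite with any orthogonal map therefore descends to a good function on $\mathbb T^2\times\mathbb T^2$.

The lists $(t_1,t_2,\xi_2,\xi_1)$ and $(t_1,\xi_1,t_2,\xi_2)$ differ by a 3-cycle, so they are joined by a path of rotations. Quantizing gives a homotopy from $\alpha_k(x\times\mathbf b)$ to $\operatorname{Op}_k\Gamma_x$. Hence $\langle\alpha_k(x\times\mathbf b)\rangle\doteq\langle x\rangle$ for large even $k$.

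Suppose $\beta\langle x\rangle\doteq\beta\langle x'\rangle$. Then $x\times\mathbf b$ and $x'\times\mathbf b$ are homotopic after adding a common cycle and scalar blocks. Apply $\alpha_k$ to this homotopy, with $k$ large and even. We obtain

$$\beta\langle x\rangle\doteq\beta\langle x'\rangle\ \Longrightarrow\ \langle x\rangle\doteq\langle x'\rangle.\tag{5}$$

The exponent in the conclusion depends only on those in the hypothesis.

**Surjectivity.** Let $y$ be a cycle over $S^2A$, extended by $y^0$ to $\mathbb R^2$. Using the homotopy $y(\rho w)$, $1\le\rho\le3$, we may assume $y=y^0$ outside the disc of radius $1/4$. Then

$$F(w,w',w'')=(y(w)\times\mathbf b(w'))\times\mathbf b(w'')$$

equals $o$ outside the ball of radius $\sqrt3/4<1/2$ in $\mathbb R^6$. Paths of rotations give homotopies

$$F(t,\xi',w)\ \simeq\ F(w,\xi',t)\ \simeq\ F\big(w,(t_1,\xi_1),(t_2,\xi_2)\big).$$

The first exchanges the pairs $t$ and $w$, which is an even permutation, and leaves $\xi$ fixed throughout. The second realizes a 3-cycle of the last four coordinates and leaves $w$ fixed throughout.

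In neither homotopy does the argument of $y$ involve $\xi$. Both are therefore good, with $w\in[-\frac12,\frac12]^2$ and the homotopy parameter together playing the role of $z$. They equal $o$ when $w$ is on the boundary of the square. So they quantize to homotopies of cycles over $S^2A$.

The last function quantizes to $\operatorname{Op}_k\Gamma_y$. The first quantizes to $(\alpha_ky)\times\mathbf b(w)$. To see this, note that $y(t)\times\mathbf b(\xi')$ has constant scalar part. The product with $\mathbf b(w)$ is thus an affine operation whose coefficients are independent of $(t,\xi)$, and so it commutes with $\operatorname{Op}_k$. Lemma 4, applied over $S^2A$, gives

$$\beta\langle\alpha_ky\rangle\doteq\langle y\rangle\tag{6}$$

for large even $k$.

**The inverse.** By (6), for each $\eta\in K_i^\kappa(S^2A)$ there is a class $\zeta$ with $\beta\zeta\doteq\eta$, with fixed absolute exponents. Define $\alpha\eta$ to be $\zeta$, relaxed by a sufficiently large absolute exponent. By (5), this is independent of the choice of $\zeta$, is additive, commutes with relaxation, and satisfies $\alpha\beta\zeta\doteq\zeta$. Relaxing $\alpha$ and $\beta$ to a common, sufficiently large exponent $m$ proves Theorem A. ∎

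## 4. An exact sequence for families

### 4.1 Homotopy as an algebraic relation

Let $T$ be a set, with parameters $\kappa_t=(\varepsilon_t,r_t,N_t)$, $s_t$ and $c_t$ for each $t\in T$. Put

$$\Lambda_t=2c_tN_t,\qquad T_m=\{t:mr_t\le s_t\}.$$

Thus $\kappa_t[m]=(\Lambda_t^m\varepsilon_t,mr_t,\Lambda_t^m)$. For a family $B=(B^t)$ of filtered algebras define

$$\mathbf G_i(B)=\varinjlim_m\prod_{t\in T_m}G_i^{\kappa_t[m]}(B^t),\qquad \mathbf K_i(B)=\varinjlim_m\prod_{t\in T_m}K_i^{\kappa_t[m]}(B^t).$$

Then $\mathbf K_i(B)$ is the kernel of the idempotent endomorphism $\pi_*$ of $\mathbf G_i(B)$. Families need only be defined on some $T_m$, and families agreeing on some $T_m$ are identified.

A *size* is an arbitrary family $\mathbf n=(n_t)$ of nonnegative integers. Consider families $x_t\in M_{n_t}((B^t)^+)$.

* Such a family is *moderate* if, for some $m$ and all $t\in T_m$, the matrix $x_t$ has propagation $mr_t$ and norm at most $\Lambda_t^m$.
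* A moderate family is *negligible* if, for some $m$ and all $t\in T_m$, we have $\|x_t\|\le\Lambda_t^m\varepsilon_t$.

Since $\Lambda_t\ge2$, the moderate families form a unital algebra, and the negligible ones form an ideal. Denote the quotient by $\mathcal Q_{\mathbf n}(B)$, and call its elements *matrices over $B$*.

Representatives of an idempotent $e$ over $B$ form a family of even $\kappa_t[m]$-cycles for some $m$. Representatives of an invertible $u$ and of its inverse form a family of odd cycles. Straight segments show that the resulting classes $[e]\in\mathbf G_0(B)$ and $[u]\in\mathbf G_1(B)$ are well defined. Conversely, every family of $\kappa_t[m]$-cycles arises in this way.

We call the block matrices

$$X(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad Y(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix}$$

*elementary*.

**Lemma 5.**

*(a) We have $[uv]=[u]+[v]$ and $[ueu^{-1}]=[e]$. Also $[1+z]=0$ if $z^2=0$. Every element of $\mathbf G_0(B)$ has the form $[e]-[1_{\mathbf k}]$.*

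*(b) If $[e]=[f]$, then for some $\mathbf k$ the idempotents $e\oplus1_{\mathbf k}$ and $f\oplus1_{\mathbf k}$ are conjugate after adding zero blocks.*

*(c) If $[u]=0$, then some $u\oplus1_{\mathbf k}$ is a finite product of elementary matrices.*

*Proof.* (a) Consider a path of idempotents, or of inverse pairs, over $B$ that is a polynomial or trigonometric polynomial in its parameter. Choose representatives for its finitely many coefficients. The coefficients of the defect are negligible, so we obtain homotopies of $\kappa_t[m]$-cycles with a single $m$.

Apply this to the following three paths:

* $(u\oplus1)R_\theta(v\oplus1)R_\theta^{-1}$;
* the conjugates of $e\oplus0$ by that path, with $v=u^{-1}$;
* $1+\theta z$.

This proves the three identities. By (4), $[e]-[f]=[e\oplus(1-f)]-[1]$, which gives the last assertion.

For (b) and (c), suppose families $x,x'$ are joined by paths of $\kappa_t[m]$-cycles. For each $t$, choose points

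$$x_t=x_{t,0},\ x_{t,1},\ \dots,\ x_{t,k_t}=x'_t$$

on the path, with consecutive distances at most $\varepsilon_t$. By (1), the families $\bigoplus_{j\ge1}x_{t,j}$ and $\bigoplus_{j<k_t}x_{t,j}$ are moderate and have negligible difference, however large the $k_t$ are. They define the same idempotent, or invertible, $E$ over $B$, and

$$x\oplus E=E\oplus x'.\tag{7}$$

(b) By the definition of the Grothendieck group, there is an idempotent $g$ such that (7) applies to $e\oplus g\oplus0$ and $f\oplus g\oplus0$. Put $g'=g\oplus E$. Then $e\oplus g'\oplus0$ and $f\oplus g'\oplus0$ are conjugate by a permutation. Add $1-g'$ to both and use (4).

(c) After adding an identity block to $u$, equation (7) gives $u\oplus E=E\oplus1$. Hence

$$u\oplus1=(E\oplus1)(1\oplus E)^{-1}.$$

This is the commutator of a permutation with $1\oplus E$. Now use Whitehead's identities

$$fgf^{-1}g^{-1}\oplus1=(f\oplus f^{-1})(g\oplus g^{-1})\big((gf)^{-1}\oplus gf\big),$$

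$$g\oplus g^{-1}=X(g)Y(-g^{-1})X(g)X(-1)Y(1)X(-1).$$

∎

### 4.2 Patching

Suppose now that $A,B_1,B_2,D$ come from a family of $(s_t,\Lambda_t)$-squares. A bar denotes the image over $A$ of a matrix over $B_1$ or $B_2$.

**Lemma 6.**

*(P) The ring $\mathcal Q_{\mathbf n}(D)$ is the pullback of $\mathcal Q_{\mathbf n}(B_1)\to\mathcal Q_{\mathbf n}(A)\leftarrow\mathcal Q_{\mathbf n}(B_2)$.*

*(F) If $u$ is invertible over $A$ and $[u]=0$, then some $u\oplus1_{\mathbf k}$ equals $\bar a_1\bar a_2$, where $a_i$ is invertible over $B_i$ and $[a_i]=0$.*

*Proof.* (P) Injectivity follows from the definition of the norms on $D$.

For surjectivity, let $x_i$ be moderate families over $B_i$ with $j_1x_1-j_2x_2$ negligible. After a negligible change of scalar part, we may assume $x_1^0=x_2^0$. On some $T_m$ the difference has propagation at most $s_t$. In either case (I) or (II), we can therefore write

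$$j_1x_1-j_2x_2=j_1d_1+j_2d_2,$$

where the $d_i$ are negligible and have zero scalar part. Then $(x_1-d_1,\ x_2+d_2)$ is the required moderate family over $D$.

(F) By Lemma 5(c), we may assume that $u$ is a product of elementary matrices. In case (II) each factor lifts to an elementary matrix over $B_1$. Take $a_1$ to be the product of the lifts and $a_2=1$.

In case (I), $\mathcal Q_{\mathbf n}(B_i)$ is a subring of $\mathcal Q_{\mathbf n}(A)$. Consider the elementary matrices whose off-diagonal block has a moderate representative with entries in $\Delta_i$. Let $\mathcal H_i$ be the normal subgroup they generate in the group of invertibles over $A$ of the size of $u$.

A conjugate of such an elementary matrix is $1+z$ with $z^2=0$. The conjugating matrix and its inverse have propagation at most $s_t$ on some $T_m$. So the inclusion $A_s^+\Delta_iA_s^+\subset B_i$ shows that $z$ is a matrix over $B_i$. By Lemma 5(a), every element of $\mathcal H_i$ is invertible over $B_i$ and has class zero there.

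Split the off-diagonal block of each factor of $u$ into a $\Delta_1$ part, a $\Delta_2$ part and a scalar part, all moderate. By normality, $u=g_1g_2g_0$, where $g_1\in\mathcal H_1$, $g_2\in\mathcal H_2$, and $g_0$ is a product of scalar elementary matrices. Take $a_1=g_1$ and $a_2=g_2g_0$. ∎

**Proposition 7.** *There is a natural exact sequence*

$$\mathbf K_1(D)\to\mathbf K_1(B_1)\oplus\mathbf K_1(B_2)\to\mathbf K_1(A)\xrightarrow{\partial}\mathbf K_0(D)\to\mathbf K_0(B_1)\oplus\mathbf K_0(B_2)\to\mathbf K_0(A).$$

*Proof.* We prove this for $\mathbf G$. All maps will commute with $\pi_*$, so the sequence for $\mathbf K$ is a direct summand.

*The boundary map.* A *datum* is a quadruple $d=(u,v,w_1,w_2)$ of invertibles, with $u,v$ over $A$ and $w_i$ over $B_i$, such that

$$u\oplus v=\bar w_1\bar w_2.$$

Either block may be empty. Let $p=1\oplus0$ for this block decomposition. Since $p$ commutes with $\bar w_1\bar w_2$, property (P) gives an idempotent over $D$,

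$$e_d=(w_1^{-1}pw_1,\ w_2pw_2^{-1}).$$

Put $\delta(d)=[e_d]-[p]$. This is additive under block sums of data. It vanishes if one block is empty or if $w_1=w_2=1$.

We claim that $\delta(d)=0$ if $[u]=0$. By adding the datum $(\varnothing,\bar w_1^{-1}\bar w_2^{-1},w_1^{-1},w_2^{-1})$, we may assume $[v]=0$ as well. Add identity blocks and apply (F) to $u$ and to $v$. This gives $u\oplus v=\bar z_1\bar z_2$, with $z_i$ invertible over $B_i$ and commuting with $p$. By (P), $y=(w_1^{-1}z_1,\ w_2z_2^{-1})$ is invertible over $D$. Since $e_d=ypy^{-1}$, the claim follows.

Every $u$ occurs in a datum, by (F) applied to $u\oplus u^{-1}$. Adding a datum for $u^{-1}$ and using the claim shows that $\delta(d)$ depends only on $[u]$. So $\partial[u]=\delta(d)$ defines a homomorphism. It is natural and commutes with $\pi_*$, because maps of squares and $\pi$ carry data to data.

Consecutive maps compose to zero. For the composite ending with $\partial$, use a datum with empty second block. For the composite starting with $\partial$, note that $e_d$ is conjugate to $p$ over each $B_i$. The other two cases are immediate.

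*Exactness at $\mathbf G_1(B_1)\oplus\mathbf G_1(B_2)$.* Suppose $[\bar u_1]=[\bar u_2]$. After adding identity blocks, (F) gives $\bar u_1\bar u_2^{-1}=\bar a_1\bar a_2$ with $[a_i]=0$. Then $(a_1^{-1}u_1,\ a_2u_2)$ is invertible over $D$, and its class maps to $([u_1],[u_2])$.

*Exactness at $\mathbf G_1(A)$.* Suppose $\delta(d)=0$. By Lemma 5(b), after adding a datum of identity matrices, $e_d=ypy^{-1}$ for an invertible $y=(y_1,y_2)$ over $D$. Then $w_1y_1$ and $y_2^{-1}w_2$ commute with $p$, and their images multiply to $u\oplus v$. Their upper left blocks $u_1,u_2$ are invertible and satisfy $u=\bar u_1\bar u_2$. So $[u]$ is the image of $([u_1],-[u_2])$.

*Exactness at $\mathbf G_0(D)$.* Suppose $[e]-[1_{\mathbf k}]$ vanishes over both $B_i$, where $e=(e_1,e_2)$. By Lemma 5(b), after adding blocks we may write this class as $[e]-[p]$, with $p=1\oplus0$ and

$$e_1=w_1^{-1}pw_1,\qquad e_2=w_2pw_2^{-1}.$$

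Since $\bar e_1=\bar e_2$, the product $\bar w_1\bar w_2$ commutes with $p$. So it equals some $u\oplus v$, and $\partial[u]=[e]-[p]$.

*Exactness at $\mathbf G_0(B_1)\oplus\mathbf G_0(B_2)$.* Write the two classes as $[e_i]-[1_{\mathbf k}]$ with a common $\mathbf k$, and suppose $[\bar e_1]=[\bar e_2]$. After enlarging $\mathbf k$ and adding blocks, $\bar e_1=u\bar e_2u^{-1}$. Replace $u$ by $u\oplus u^{-1}\oplus1$ and $e_i$ by $e_i\oplus0$. By (F), we may then assume $u=\bar a_1\bar a_2$. Now

$$e=(a_1^{-1}e_1a_1,\ a_2e_2a_2^{-1})$$

is an idempotent over $D$, and $[e]-[1_{\mathbf k}]$ is the required preimage. ∎

**Proposition 8.** *For a family of $(s_t,c_t)$-squares, the sequence of Proposition 7 closes up to an exact hexagon.*

*Proof.* For any family $B$, evaluation $CB\to B$ at $1$, together with $0\to B$, gives $(\infty,1)$-squares of type (II) with pullback $SB$. We have $\mathbf K_*(CB)=0$, since the path $x(\theta\,\cdot)$ joins any cycle $x$ to $x^0$. Proposition 7 therefore gives a natural isomorphism

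$$\mathbf K_1(B)\cong\mathbf K_0(SB).\tag{8}$$

Together with Theorem A, this gives natural isomorphisms

$$\mathbf K_0(B)\cong\mathbf K_0(S^2B)\cong\mathbf K_1(SB).\tag{9}$$

Next, the suspension of an $(s,c)$-square is an $(s,2c)$-square with pullback $SD$. Indeed, let $f\in M_n((SA)_r)$. Choose a piecewise linear interpolant $f_1$ with $\|f_1\|\le\|f\|$ and $\|f-f_1\|\le\frac12\|f\|$. Decompose or lift its values at the nodes, and interpolate linearly. Repeat with $f-f_1$, and sum the resulting geometric series. In case (I) we use the subspaces $C_0((0,1),\Delta_i)$, and the required inclusions hold pointwise.

Since $2c_t\le\Lambda_t$, Proposition 7 applies to the suspended family. By (8) and (9), it gives an exact sequence

$$\mathbf K_0(D)\to\mathbf K_0(B_1)\oplus\mathbf K_0(B_2)\to\mathbf K_0(A)\xrightarrow{\partial}\mathbf K_1(D)\to\mathbf K_1(B_1)\oplus\mathbf K_1(B_2)\to\mathbf K_1(A).$$

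This supplies the second boundary map and exactness at the two remaining places. ∎

## 5. Proof of Theorem B

It suffices to find $h,H$ that work for all squares in an arbitrary *set* $\Sigma$ of squares, each with its own $(s,c)$. Indeed, if no absolute constants existed, we could choose a counterexample for each pair $(h,H)$ and let $\Sigma$ consist of these.

Fix $\Sigma$. A *$\Sigma$-family* is a set $T$ with a square $\sigma_t\in\Sigma$ and parameters $\kappa_t$ for each $t$. Proposition 8 applies to every $\Sigma$-family.

**Reindexing.** Let $f:T\to T'$ be a map of $\Sigma$-families such that $\sigma_{f(t)}=\sigma_t$ and $\kappa_{f(t)}\le\kappa_t[l]$ for a fixed $l$. Then

$$f(T_{lm})\subset T'_m,\qquad \kappa_{f(t)}[m]\le\kappa_t[3lm].$$

So pulling back along $f$ preserves moderate families and negligible families. It induces homomorphisms $f^*$ of the rings $\mathcal Q$ and of the groups $\mathbf K_i$. These carry data to data, including for the cone squares and the suspended squares. They commute with $\beta$ because $\beta$ commutes with relaxation. Hence $f^*$ commutes with all six maps of the hexagon.

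**A termwise formula for the boundary.** Fix $i$. Let $U$ be the $\Sigma$-family of all triples $(\sigma,\kappa,x)$ with $x\in K_i^\kappa(A^\sigma)$. It carries a tautological class, whose component at $(\sigma,\kappa,x)$ is $x$. Choose a representative for the boundary of this class. We obtain an integer $m_0$ and elements

$$\partial_0(x)\in K_{1-i}^{\kappa[m_0]}(D^\sigma),$$

defined whenever $m_0r\le s$.

Let $T$ be any $\Sigma$-family, and let $x_t\in K_i^{\kappa'_t}(A^t)$ with $\kappa'_t\le\kappa_t[l]$ for a fixed $l$. Every class in $\mathbf K_i(A)$ has such a representative, after extending by zero. The class of $(x_t)$ is the pullback of the tautological class along $t\mapsto(\sigma_t,\kappa'_t,x_t)$. Therefore

$$\partial\big((x_t)_t\big)=\big(\partial_0(x_t)\big)_t\quad\text{in }\mathbf K_{1-i}(D).\tag{10}$$

**Choice of $h$.** Consider the following assertions about a square in $\Sigma$ and parameters $\kappa$, for $i=0,1$.

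* $\partial_0(x+x')=\partial_0(x)+\partial_0(x')$ for $x,x'\in K_i^\kappa(A)$.
* $\partial_0(x)=\partial_0(x')$ if $x\in K_i^\kappa(A)$ is the relaxation of $x'\in K_i^{\kappa'}(A)$, where $\kappa'\le\kappa$.
* $\partial_0(j_{1*}y_1-j_{2*}y_2)=0$ for $(y_1,y_2)\in K_i^\kappa(B_1)\oplus K_i^\kappa(B_2)$.
* $\partial_0(x)$ maps to zero over $B_1$ and $B_2$, for $x\in K_i^\kappa(A)$.

For each assertion, take $T$ to be the set of all its instances. By (10) and Proposition 8, the assertion holds in the corresponding direct limit. So there is a single $h\ge m_0$ such that all instances with $hr\le s$ hold after relaxation to $\kappa[h]$.

Define $\partial x$ to be $\partial_0(x)$ relaxed to $\kappa[h]$. These maps are homomorphisms, commute with relaxation, and satisfy assertion 1 of the theorem. By (10), they induce the boundary maps of Proposition 8 on every $\Sigma$-family.

**Choice of $H$.** Fix one of the six places. Let $T$ consist of all $(\sigma,\kappa,x)$ such that $hr\le s$ and $x$ is an element at that place, with parameters $\kappa$, killed by the outgoing map.

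The tautological class of $T$ is killed by the outgoing map in Proposition 8, so it has a preimage. Represent the preimage by elements $y_t$ with parameters $\kappa_t[m]$. For some $m'$ and all $t\in T_{m'}$, the image of $y_t$ equals $x_t$ after relaxation to $\kappa_t[m']$.

Take $H\ge\max(m,m')$ for all six places, and relax $y_t$ to $\kappa_t[H]$. Since the incoming map commutes with relaxation, this gives assertion 2 whenever $hHr\le s$. ∎

## 6. The losses in Theorem B cannot be removed

In both examples the matrix norms come from C\*-algebras. For $\varepsilon<1/20$, holomorphic functional calculus gives a natural map $K_0^\kappa\to K_0$ to ordinary K-theory [C1, §3.3]. We take $s$ large and $\varepsilon$ small enough for this map to be available after relaxation.

**The propagation factor of $\partial$ must be at least 3.** Let $A=C[0,1]$. Put $A_r=0$ for $r<1$, and otherwise let $A_r$ consist of the polynomials of degree at most $r$. Let

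$$B_1=\Delta_1=\{f:f(0)=0\},\qquad B_2=\Delta_2=\{f:f(1)=0\}.$$

Splitting off $f(0)(1-t)$ shows that this is an $(s,2)$-square for every finite $s$.

For $r<3$ we have $D_r\subset\mathbb Cg$, where $g=t(1-t)$. For $0\le\theta\le1$ the range of $\theta g$ lies in that of $g$. So replacing $g$ by $\theta g$ contracts every cycle to its scalar part, and $K_1^\kappa(D)=0$ for $r<3$.

A boundary map with propagation factor below $3$ would therefore kill $\langle1_A\rangle\in K_0^{(\varepsilon,1,1)}(A)$. Exactness would put $[1_A]\ne0$ in the image of the ordinary group $K_0(B_1)\oplus K_0(B_2)=0$. This is a contradiction.

**The norm control must grow at least linearly in $c$.** For $\gamma>0$ let

$$e=\begin{pmatrix}1&\gamma\\0&0\end{pmatrix},\qquad B_1=\mathbb Ce,\qquad B_2=\mathbb C(I_2-e),\qquad A=A_r=B_1+B_2.$$

With $\Delta_i=B_i$, this is an $(s,c)$-square for $c=\sqrt{1+\gamma^2}$, and $D=0$. So $\langle1_A\rangle\in K_0^{(\varepsilon,1,1)}(A)$ must have a preimage after relaxation. The first component of that preimage is nonzero in $K_0(B_1)$.

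Hence there is an even cycle $\mu_0+\mu\otimes e$ over $B_1$, with the relaxed parameters, for which the spectral idempotents of $\mu_0$ and $\mu_0+\mu$ have different ranks. If $\|\mu\|\le1/2$, the segment between these matrices would have defect less than $\frac1{20}+\frac1{16}<\frac14$, and the ranks would agree. So $\|\mu\|>1/2$, and the cycle has norm at least $\gamma\|\mu\|>\gamma/2$.
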